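\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{latexsym,amssymb,amsmath,amsthm,stmaryrd}
\usepackage[breaklinks]{hyperref}

\newcommand{\set}[2]{\{ \, #1 \mid #2 \, \}}
\renewcommand{\emptyset}{\varnothing}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\And}{\mathop{\&}}
\newcommand{\before}[1]{{\lhd} #1}
\newcommand{\beforeeq}[1]{{\trianglelefteqslant} #1}
\newcommand{\Left}{\mathsf{Left}}
\newcommand{\sy}[1]{\mathord{\text{\upshape\ttfamily #1}}}
\newcommand{\nt}[1]{\,\mathit{#1}\,}
\newcommand{\Ot}{\widetilde{O}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\Near}{Near}
\DeclareMathOperator{\Far}{Far}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{oldtheorem}{Theorem}
\renewcommand{\theoldtheorem}{\Alph{oldtheorem}}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}

\begin{document}
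\sloppy

\title{Context operators increase the power \\ of conjunctive grammars}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Barash and Okhotin
(``An extension of context-free grammars with one-sided context specifications'',
\emph{Inform.\ Comput.}, 2014)
extended conjunctive grammars with operators that inspect the left context of a substring.
It has remained open whether these operators allow any new languages to be defined.
This paper proves that they do:
there is a language over a one-symbol alphabet
that has a grammar with left contexts,
but has no conjunctive grammar, and not even a Boolean grammar.
In particular, there is no Boolean grammar
for the hardest language of Mrykhin and Okhotin
(``The hardest language for grammars with context operators'', 2020).
The proof is a diagonalization,
in which a single grammar with contexts
outruns every unary Boolean grammar
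by simulating a parallel computer and supplying it with sparse hints.
It is also shown that, if the Exponential Time Hypothesis holds,
then grammars with left contexts
are not closed under concatenation, star and reversal,
and are weaker than grammars with two-sided contexts.
\end{abstract}

\section{Introduction}

\emph{Grammars with left contexts},
introduced by Barash and Okhotin~\cite{Contexts},
are obtained from ordinary (``context-free'') grammars in two steps.
First, a rule is allowed to impose several conditions on the same substring, as in
\begin{equation*}
	A \to BC \And DE.
\end{equation*}
This gives the \emph{conjunctive grammars}~\cite{Conjunctive}.
Secondly, a condition may refer to the text that precedes the substring: the rule
\begin{equation*}
	A \to BC \And \before{D}
\end{equation*}
applies only if that text has the property $D$.
A different extension of conjunctive grammars, with negation in place of contexts,
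is known as \emph{Boolean grammars}~\cite{Boolean}.

Much of the classical theory has been carried over to grammars with contexts.
They have a normal form and a cubic-time parsing algorithm~\cite{Contexts},
their linear subclass is equivalent to a kind of cellular automata~\cite{ContextsLinear},
and there is a variant with contexts on both sides~\cite{TwoSided}.
Mrykhin and Okhotin~\cite{Hardest} proved their closure under inverse homomorphisms
and constructed a hardest language $L_0$,
of which all languages in the family are inverse homomorphic images.

One question underlies all this work:
is the family actually larger than that of the conjunctive languages?
Context operators make many languages easier to describe,
but none of these examples has been proved to require them.
The difficulty lies in showing that a language has no conjunctive grammar,
and the lack of methods for doing so
is a central problem in Okhotin's survey of the area~\cite{Survey}.
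The standard hierarchy theorems do not apply directly,
since, for both kinds of grammars,
a string of length $n$ gives rise to $\Theta(n^2)$ propositions
connected by $\Theta(n^3)$ dependencies.

This paper answers the question affirmatively.
\emph{There is a subset of $\set{a^{2^i}}{i \geqslant 0}$
that is defined by a grammar with left contexts, but not by any Boolean grammar.}
No unproved assumptions are involved.

The closest earlier results concern one-symbol alphabets.
Je\.z~\cite{Jez} discovered that unary conjunctive grammars can define non-regular languages,
and Je\.z and Okhotin~\cite{JezOkhotin} showed that the resulting sets of numbers,
written in binary, can be EXPTIME-complete.
On the other hand, Okhotin and Reitwie{\ss}ner~\cite{OkhotinReitwiessner}
parsed unary Boolean grammars in time $n \log^{O(1)} n$,
using the online multiplication of Fischer and Stockmeyer~\cite{FischerStockmeyer}.
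Barash and Okhotin~\cite{ContextsLinear}
interpreted left contexts as a \emph{feedback} channel,
and used it to simulate Turing machines on unary inputs.

These results suggest diagonalizing against all unary Boolean grammars.
The obstacle is that a grammar with $k$ nonterminal symbols
computes $kn$ bits on the string $a^n$,
in $n$ steps, each depending on the previous ones.
A single diagonal grammar has to reproduce this computation for every $k$,
on a string of the same length.
The simulation must therefore be faster than the original by an arbitrarily large factor.

The speed-up is achieved in three steps.
In Section~\ref{s:machines}, contexts are used to simulate a real-time Turing machine
that may repeatedly ask whether the text it has written so far belongs to a fixed language.
In Section~\ref{s:circuits}, a conjunctive grammar is constructed
that turns these queries into access to a parallel computer.
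In Section~\ref{s:speedup}, it is shown
that a unary Boolean grammar can be evaluated in parallel up to length $n$,
given $\eta n$ bits of hints, with $\eta>0$ arbitrarily small,
and that the parallel computer can find these hints by itself, one portion at a time.
The choice of hints adapts the depth reduction argument of Valiant~\cite{Valiant},
which goes back to Erd\H{o}s, Graham and Szemer\'edi~\cite{EGS}.
The separation is derived in Section~\ref{s:separation}.

Section~\ref{s:nonclosure} gives a second application of the same machines,
this time a conditional one.
Under the Exponential Time Hypothesis,
grammars with left contexts lose three closure properties of conjunctive grammars,
and two-sided contexts increase the expressive power once again.

\section{Grammars with contexts and Boolean grammars}\label{s:grammars}

\begin{definition}[Barash and Okhotin~\cite{Contexts}]
A grammar with left contexts $G=(\Sigma, N, R, S)$
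has an alphabet $\Sigma$, a finite set of nonterminal symbols $N$,
an initial symbol $S \in N$, and a finite set $R$ of rules
\begin{equation*}
	A \to \alpha_1 \And \ldots \And \alpha_k \And
		\before{\beta_1} \And \ldots \And \before{\beta_m} \And
		\beforeeq{\gamma_1} \And \ldots \And \beforeeq{\gamma_n},
\end{equation*}
with $A \in N$, $k \geqslant 1$, $m, n \geqslant 0$,
and with all $\alpha$'s, $\beta$'s and $\gamma$'s in $(\Sigma \cup N)^*$.

On a string $w=a_1 \ldots a_{|w|}$, the grammar derives propositions $X(i,j)$,
with $X \in \Sigma \cup N$ and $0 \leqslant i \leqslant j \leqslant |w|$.
The axioms are $a_j(j-1,j)$.
A string $X_1 \ldots X_r$ holds on $(i,j)$
if there are positions $i=i_0 \leqslant \ldots \leqslant i_r=j$,
for which all propositions $X_s(i_{s-1},i_s)$ have been derived.
The above rule derives $A(i,j)$
if each of its $\alpha$'s holds on $(i,j)$,
each of its $\beta$'s on $(0,i)$,
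and each of its $\gamma$'s on $(0,j)$.
The string $w$ is in $L(G)$ if $S(0,|w|)$ can be derived.
\end{definition}

Note that a derivation of $X(i,j)$ needs no positions beyond $j$.
Denote the family of languages defined by these grammars by $\Left$.
A grammar without the operators $\before{}$ and $\beforeeq{}$ is \emph{conjunctive}.
It is immediate that $\Left$ is closed under union and intersection,
and that $KK' \in \Left$ whenever $K \in \Left$ and $K'$ is conjunctive.

\begin{oldtheorem}[Barash and Okhotin~\cite{Contexts}]\label{t:cubic}
Every language in $\Left$ is recognized in time $O(n^3)$.
\end{oldtheorem}

\begin{oldtheorem}[Mrykhin and Okhotin~\cite{Hardest}]\label{t:hardest}
The family $\Left$ is closed under inverse homomorphisms.
It contains a language $L_0$,
such that every $L \in \Left$ with $\epsilon \notin L$
equals $h^{-1}(L_0)$ for some homomorphism $h$.
\end{oldtheorem}

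Boolean grammars are conjunctive grammars in which conjuncts may be negated.
Only two facts about them are needed.

\begin{oldtheorem}[Okhotin~\cite{Boolean}; Lehtinen and Okhotin~\cite{LehtinenOkhotin}]\label{t:boolean}
For every Boolean grammar, there is a Boolean grammar
that defines the same non-empty strings, and has only rules of the form $A \to a$ and
\begin{equation*}
	A \to B_1C_1 \And \ldots \And B_rC_r \And
		\lnot D_1E_1 \And \ldots \And \lnot D_sE_s \And \lnot\epsilon
	\qquad (r \geqslant 1, \: s \geqslant 0).
\end{equation*}
The languages defined by Boolean grammars are closed under inverse homomorphisms.
\end{oldtheorem}

Take a grammar in this form over the alphabet $\{a\}$.
Let its nonterminal symbols be $[k]=\{1, \ldots, k\}$, with $1$ the initial symbol,
and let $X(m) \subseteq [k]$ consist of those that define $a^m$.
For any sequence $Z$ of subsets of $[k]$, define its \emph{square} by
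\begin{equation*}
	Z^2(m)=\bigcup_{m'+m''=m} Z(m') \times Z(m'').
\end{equation*}
The rules of the grammar then determine the set $X(1)$
and a function $\Phi \colon 2^{[k] \times [k]} \to 2^{[k]}$, with
\begin{equation}\label{e:recurrence}
	X(0)=\emptyset, \qquad X(m)=\Phi\big(X^2(m)\big) \quad (m \geqslant 2).
\end{equation}
Any triple $\rho=(k, X(1), \Phi)$ shall be called a \emph{recurrence}.
Thus, every Boolean language contained in $a^+$
is of the form $\set{a^m}{1 \in X(m)}$ for some recurrence.

\section{Real-time machines with queries}\label{s:machines}

The grammars in this paper are obtained by programming the following device.

\begin{definition}
A query machine has a finite control, finitely many stacks,
and a query tape over an alphabet $\Gamma$;
the stacks and the tape are initially empty.
It is equipped with two languages $K_0, K_1 \subseteq \Gamma^*$, called its oracles.
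Some of its states are query states.

A transition is selected deterministically
by the current state, the next input symbol, the top of each stack (or its emptiness),
and, in a query state, by an answer $\beta \in \{0,1\}$.
A transition with the answer $\beta$ may be taken
only if the entire contents of the query tape are in $K_\beta$.
Every transition consumes one input symbol, sets the next state,
pushes or pops at most one symbol on each stack,
and appends at most one symbol to the query tape.
The query tape is never erased.

A non-empty string is accepted if some computation reads it and ends in an accepting state.
The machine is proper if it never reaches a query state
with its query tape in $K_0 \cap K_1$.
\end{definition}

A proper machine has at most one computation reading each input string.
Since two stacks simulate a Turing machine tape without delay,
query machines shall be described as multitape Turing machines.
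A unary input merely tells the machine when to stop.

\begin{theorem}\label{t:machines}
The language accepted by a proper query machine with oracles $K_0, K_1 \in \Left$
belongs to $\Left$.
\end{theorem}

The grammar labels each input symbol with the transition made on it,
and the left context determines the label.
The stacks are checked by languages of balanced brackets,
as in the work of Book and Greibach~\cite{BookGreibach}.

\begin{proof}
Let $\Delta$ be the set of transitions.
A computation, always beginning in the initial configuration, is a string over $\Delta$.
Let $\pi(t)$ be the input symbol consumed by $t \in \Delta$,
and let $h(t)$ be the string it appends to the query tape;
both maps extend to homomorphisms.

For each $t \in \Delta$, there is a language $C_t \in \Left$ over $\Delta$,
such that, for every computation $\tau$,
\begin{equation}\label{e:next}
	\tau t \text{ is a computation} \quad\Longleftrightarrow\quad \tau \in C_t.
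\end{equation}
Indeed, the condition that $\tau$ ends in the source state of $t$ is regular.
For each stack, let $D$ be the language of strings
in which the pushes and pops on this stack are balanced, all other transitions being ignored.
The stack is empty after $\tau$ if and only if $\tau \in D$,
and has $s$ on top if and only if $\tau \in \Delta^* \Delta_s D$,
where $\Delta_s$ consists of the transitions that push $s$ onto it.
These languages have ordinary grammars.
Finally, if $t$ has an answer $\beta$, it requires that $\tau \in h^{-1}(K_\beta)$,
and this language is in $\Left$ by Theorem~\ref{t:hardest}.
Let $C_t$ be the intersection of the conditions required by $t$.

Let $G$ be a grammar over $\Delta$, in which each $C_t$ is defined,
in the empty left context, by a nonterminal symbol $S_t$.
Construct a grammar $G'$ over the input alphabet
by retaining the rules of $G$, regarding the elements of $\Delta$ as nonterminal symbols,
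and adding the rules below, where $S'$ is the new initial symbol.
\begin{align*}
	t &\to \pi(t) \And \before{S_t} && (t \in \Delta) \\
	U &\to Ut \ | \ \epsilon && (t \in \Delta) \\
	S' &\to Ut && (t \text{ enters an accepting state})
\end{align*}
Fix an input $w$, and let $\tau=t_1 \ldots t_r$ be the longest computation on a prefix of $w$.
Since the machine is proper, every computation on a prefix of $w$ is a prefix of $\tau$.

Let $X$ be a symbol of $G$, and let $G'$ derive $X(i,j)$ on $w$.
It is claimed that
\begin{enumerate}
\item[(a)] if $i<j$, then $j \leqslant r$;
\item[(b)] if $j \leqslant r$, then $G$ derives $X(i,j)$ on $\tau$.
\end{enumerate}
The proof is by induction on the length of the derivation.
Let $t(j-1,j)$ be derived from $S_t(0,j-1)$.
Then $j-1 \leqslant r$, either because $j=1$ or by (a),
and $t_1 \ldots t_{j-1} \in C_t$ by (b).
By \eqref{e:next}, the string $t_1 \ldots t_{j-1} t$ is a computation on a prefix of $w$.
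Hence $j \leqslant r$ and $t=t_j$.
Now let $X(i,j)$ be derived by a rule of $G$.
If $i<j$, then the first conjunct of the rule
has a premise about a non-empty substring ending in position $j$, which gives (a).
If $j \leqslant r$, then (b) applies to all premises, and hence holds for the conclusion.

Conversely, $G'$ derives $t_j(j-1,j)$ for all $j \leqslant r$, by induction on $j$.
Indeed, $G$ derives $S_{t_j}(0,j-1)$ on $\tau$ by \eqref{e:next},
and all axioms used in that derivation have already been derived in $G'$.

Thus $G'$ derives $t(j-1,j)$ exactly when $j \leqslant r$ and $t=t_j$.
It therefore derives $S'(0,|w|)$
if and only if $r=|w| \geqslant 1$ and $t_r$ enters an accepting state.
\end{proof}

\section{Parallel computation by a conjunctive grammar}\label{s:circuits}

It is known that a conjunctive grammar
can evaluate a Boolean circuit written in its input~\cite{CircuitValue}.
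In this section, a circuit is written once, and is then evaluated anew
in every subsequent position of the string.
Different evaluations can pass bits to each other,
and thus act as the processors of a parallel computer.
They are connected as in the shuffle-exchange network of Stone~\cite{Stone}.

\begin{definition}
Let $W=2^\omega$, with $\omega \geqslant 1$.
A vector circuit of width $W$ is an acyclic circuit,
in which each gate $g$ holds a vector of bits $g[0], \ldots, g[W-1]$.
There are four types of gates.
\begin{itemize}
\item[$\sy{I}$:] An input gate has no arguments.
\item[$\sy{N}$:] A NAND gate with arguments $h, h'$ has $g[t]=\lnot(h[t] \land h'[t])$.
\item[$\sy{S}$:] A shuffle gate with an argument $h$ has $g[t]=h[s]$,
	where $t$ is obtained by rotating the $\omega$ bits of $s$ one position to the left.
\item[$\sy{E}$:] An exchange gate with an argument $h$ has $g[t]=h[s]$,
	where $t$ is obtained by inverting the lowest bit of $s$.
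\end{itemize}
The delay of the circuit is the greatest number of shuffle and exchange gates on a path.
\end{definition}

A circuit is written over the alphabet
$\Gamma=\{\sy{a}, \sy{b}, \sy{c}, 0, 1, \sy{\$}, \sy{:}, \sy{\#}, \sy{I}, \sy{N}, \sy{S}, \sy{E}\}$.
Its gates receive distinct \emph{names} in $\{\sy{a},\sy{b}\}^+$, all of the same length.
A gate named $x$, of type $\theta$, with arguments named $u$ and $v$,
is declared by the string
\begin{equation*}
	\sy{\$} \, x \, \theta \, u \, \sy{:} \, v.
\end{equation*}
For a gate with one argument, let $v=u$, and for an input gate, let $u=v=x$.
The \emph{description} of the circuit lists all declarations,
with every gate declared \emph{before} its arguments.
The description is followed by \emph{frames}, numbered $f=0, 1, 2, \ldots$, of the form
\begin{equation*}
	\sy{\#} \, u_f \, \sy{c}^W \, d_{f,0} \ldots d_{f,W-1},
\end{equation*}
where $u_f$ is the name of a gate and $d_{f,t} \in \{0,1\}$.

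The frames determine the bits $\val(g,f,t)$ as follows.
In frame $0$, all of them are zero. Let $f \geqslant 1$.
If $g$ is an input gate, then $\val(g,f,t)$ is $d_{f,t}$ if $u_f$ is the name of $g$,
and is $\val(g,f-1,t)$ otherwise.
For a NAND gate, $\val(g,f,t)=\lnot(\val(h,f,t) \land \val(h',f,t))$.
For a shuffle or an exchange gate, $\val(g,f,t)=\val(h,f-1,s)$,
with $s$ and $t$ related as in the definition.

\begin{lemma}\label{l:oracle}
There are conjunctive languages $K_0, K_1 \subseteq \Gamma^*$ with the following property.
Let $y$ be the description of any vector circuit of any width,
followed by frames, and cut off immediately after a bit $d_{f,t}$.
Let $g$ be the gate named $u_f$,
and let $z \in \Gamma^*$ contain no name of a gate as a substring.
Then $zy \in K_\beta$ if and only if $\val(g,f,t)=\beta$.
\end{lemma}
\begin{proof}
The grammar uses several auxiliary languages as nonterminal symbols.
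The following ones are regular:
$\mathit{Name}=\{\sy{a},\sy{b}\}^+$;
$\mathit{Word}=\{\sy{a},\sy{b}\}^*$;
$\mathit{Tail}=\sy{c}^+\{0,1\}^+$;
the set $\mathit{Sep}$ of non-empty strings that neither begin nor end with $\sy{a}$ or $\sy{b}$;
the set $\mathit{First}$ of strings that begin with a type symbol and contain exactly one $\sy{\#}$;
and, for each type $\theta$,
the set $\mathit{Later}_\theta$ of strings
that begin with $\theta$ and contain at least two symbols $\sy{\#}$.

\emph{Comparing names.}
Let $\mathit{Eq}$ and $\mathit{Neq}$ consist of all strings $uxv$
with $u, v \in \mathit{Name}$, $x \in \mathit{Sep}$ and $|u|=|v|$,
in which $u=v$ and $u \neq v$, respectively.
They are defined as in Okhotin's grammar for $\set{wcw}{w \in \{a,b\}^*}$~\cite{Conjunctive};
below, $\sigma, \sigma', \sigma''$ range over $\{\sy{a},\sy{b}\}$.
\begin{align*}
	C &\to \sigma' C \sigma'' \ | \ \mathit{Sep} &
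	\mathit{Eq} &\to C \And D \And \nt{Name} \nt{Sep} \nt{Name} \\
	A_\sigma &\to \sigma' A_\sigma \sigma'' \ | \ \nt{Sep} \nt{Word} \sigma &
	\mathit{Neq} &\to C \And \nt{Word} \sigma A_{\sigma'} \quad (\sigma \neq \sigma') \\
	D &\to \sigma A_\sigma \And \sigma D \ | \ \nt{Sep} \nt{Word}
\end{align*}
Here $C$ compares the lengths of $u$ and $v$.
The conjunct $\sigma A_\sigma$ compares a symbol of $u$
with the symbol of $v$ at the same distance from the right end,
and $D$ does this for every symbol of $u$.

\emph{Passing to the next frame.}
For $\theta \in \{\sy{I},\sy{S},\sy{E}\}$,
let $\mathit{Move}_\theta$ consist of all strings $d \, \sy{\#} \, u \, \sy{c}^q d'$,
with $d \in \{0,1\}^*$, $u \in \mathit{Name}$, $q \geqslant 1$ and $d' \in \{0,1\}^+$,
for which the integers $s=q-1-|d|$ and $t=|d'|-1$ satisfy
\begin{align*}
	& t=s && \text{for } \theta=\sy{I}, \\
	& t=2s \text{ or } t=2s-q+1 && \text{for } \theta=\sy{S}, \\
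	& t=s+1 \text{ is odd, or } t=s-1 \text{ is even} && \text{for } \theta=\sy{E}.
\end{align*}
Each alternative is one linear equation on $|d|$, $q$ and $|d'|$, possibly with a parity condition.
It can be checked with one counter, and so $\mathit{Move}_\theta$ has an ordinary grammar.
For $q=W$ and $0 \leqslant t<W$, exactly one integer $s$ satisfies the condition,
and this is the component of the previous frame
to which the definition of $\val(g,f,t)$ refers.

\emph{Evaluating gates.}
The main nonterminal symbols are $V_0$ and $V_1$.
In the rules below, $\beta, \beta', \beta'' \in \{0,1\}$.
\begin{subequations}
\begin{align}
	V_0 &\to \mathit{First} \label{r:first} \\
	V_\beta &\to \mathit{Later}_{\sy{I}} \And \sy{I} \nt{Eq} \nt{Tail} \And \Gamma^* \beta
		\label{r:set} \\
	V_\beta &\to \mathit{Later}_{\sy{I}} \And \sy{I} \nt{Neq} \nt{Tail}
		\And V_\beta \, \mathit{Move}_{\sy{I}}
		\label{r:keep} \\
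	V_{\lnot(\beta' \land \beta'')} &\to \mathit{Later}_{\sy{N}} \And \sy{N} \nt{Eq} V_{\beta'}
		\And \sy{N} \nt{Name} \sy{:} \nt{Eq} V_{\beta''}
		\label{r:nand} \\
	V_\beta &\to \mathit{Later}_\theta \And \theta \nt{Eq} V_\beta \, \mathit{Move}_\theta
		\qquad (\theta \in \{\sy{S},\sy{E}\})
		\label{r:move}
\end{align}
\end{subequations}
Every string defined by $V_0$ or $V_1$ begins with a type symbol.
Let $w(g,f,t)$ be the substring that begins with the type symbol in the declaration of $g$
and ends with $d_{f,t}$.
It is claimed that $V_\beta$ defines $w(g,f,t)$ if and only if $\val(g,f,t)=\beta$.
The proof is by induction on the length of this substring.

If $f=0$, then only the rule \eqref{r:first} applies.
If $f \geqslant 1$, then only the rules for the type of $g$ may apply.
Note that in this case $w(g,f,t)$ has exactly one suffix in each $\mathit{Move}_\theta$,
and removing it leaves $w(g,f-1,s)$, for the corresponding $s$.

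For an input gate, the factor $\mathit{Eq}$ in \eqref{r:set} or $\mathit{Neq}$ in \eqref{r:keep}
must begin with the name of $g$ and end with $u_f$.
If the two names are equal, the value is the last bit $d_{f,t}$.
Otherwise, it is taken from $w(g,f-1,t)$.

In the rules \eqref{r:nand} and \eqref{r:move},
each factor $\mathit{Eq}$ begins with the name of an argument $h$ of $g$,
and is followed by a type symbol.
It must therefore end with the name in the declaration of $h$.
The next factor is then $w(h,f,t)$ in \eqref{r:nand}, and $w(h,f-1,s)$ in \eqref{r:move}.
These partitions exist, because $h$ is declared after $g$,
and the induction hypothesis completes the proof of the claim.

Finally, let
\begin{equation*}
	K_\beta=\Gamma^* \, \sy{\$} \, \big(\nt{Name} L(V_\beta) \cap \nt{Eq} \nt{Tail}\big).
\end{equation*}
In the string $zy$, the condition $\nt{Eq} \nt{Tail}$
forces the displayed $\sy{\$}$ to be the one that opens the declaration of $g$.
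The other condition then says that $V_\beta$ defines $w(g,f,t)$.
\end{proof}

From now on, $K_0$ and $K_1$ are these two languages.
Consider a query machine that has written the description of a circuit of delay $D$,
with names of length at most $W$, followed by frame $0$.
At this point, all inputs are zero.
The machine can \emph{set} an input gate by writing a frame with its name and its new value.
It can \emph{read} any other gate by writing a frame with its name,
and making a query after each of the $W$ bits.
Once the name, the data and $\sy{c}^W$ are on its work tapes,
either operation takes $O(W)$ steps, with an absolute constant,
\emph{regardless of the size of the circuit}.
By Lemma~\ref{l:oracle}, each query has exactly one answer.

If the last input was set in frame $f_0$,
then $\val(g,f,t)=g[t]$ for all $f \geqslant f_0+D$.
Indeed, by induction over the circuit,
a gate with at most $d$ shuffle and exchange gates on every path ending in it
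holds its correct value from frame $f_0+d$ on.
So, after changing the inputs, the machine \emph{waits} by making $D$ idle reads,
and then all results are available.

\section{Speeding up unary Boolean grammars}\label{s:speedup}

\begin{theorem}\label{t:speedup}
There is a procedure for a query machine with the oracles $K_0, K_1$,
and a constant $c$, with the following properties.
The procedure is given a recurrence $\rho=(k,X(1),\Phi)$,
a power of two $J \geqslant 2$, and a number $i$.
The query tape may initially hold any string with no substrings in $\{\sy{a},\sy{b}\}^{2i}$.
\begin{enumerate}
\item
	The procedure appends either nothing,
	or the description of one circuit with names of length $2i$, followed by frames.
	Each of its queries has exactly one answer.
\item
	Let $\rho$ and $J$ be fixed, let $i$ be sufficiently large, and let $n=2^i$.
	Then the procedure determines whether $1 \in X(n/2)$
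	in at most $c \eta n+o(n)$ steps, where
	\begin{equation*}
		\eta=\frac{k^2(3+2\log_2 J)}{J}.
	\end{equation*}
\end{enumerate}
\end{theorem}

The point is that $c$ depends neither on $\rho$ nor on $J$,
whereas $\eta \to 0$ as $J \to \infty$.

The proof uses the following parameters, all of them powers of two.
\begin{equation*}
	b=2^{\lfloor i/(4J+4) \rfloor}, \qquad P=b^{J+1}, \qquad \ell=n/P, \qquad W=2P.
\end{equation*}
Then $P \leqslant n^{1/4}$ and $b \geqslant \frac{1}{2} n^{1/(4J+4)}$.
Let $i$ be so large that $b \geqslant 2$, $W \geqslant 2i$,
and both $W$ and $J$ divide $\ell$.
The notation $\Ot(F)$ stands for at most $C i^C F$,
where $C$ depends only on $\rho$ and $J$.

The positions $0, \ldots, n-1$ are split into $P$ \emph{pieces};
piece number $p$ is $[p\ell, (p+1)\ell)$.
Every piece is assigned to its own processor.
The pieces are grouped into $b$ \emph{epochs}, each made of $b^J$ consecutive pieces.
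It will be seen that computing one piece costs $\Ot(\ell)$ gates,
so that computing them one after another would cost $\Ot(n)$ gates,
which is too many to write down.
With the help of hints, $b$ pieces shall be computed simultaneously, by the same gates.

\subsection{Hints}

Write the number of a piece in base $b$, as $p=(p_J p_{J-1} \ldots p_0)_b$.
The leading digit $p_J$ is the number of its epoch.
For $0 \leqslant j<J$, let the \emph{$j$-level} $\lev_j(p) \in [0,b^J)$
be the number obtained by deleting the digit $p_j$.
For every $j$, the levels of the pieces in epoch $e$ lie in $[e b^{J-1}, (e+1)b^{J-1})$.

For a position $m$ in a piece $p$, define two subsets of $X^2(m)$.
Each is the union of the sets $X(m') \times X(m'')$ over some of the partitions $m=m'+m''$:
\begin{itemize}
\item
	$\Near(m)$ takes the partitions with at least one part in the piece $p$;
\item
	$\Far_j(m)$ takes those with both parts in pieces of $j$-level less than $\lev_j(p)$.
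\end{itemize}
The remaining pairs form the set
\begin{equation*}
	H_j(m)=X^2(m) \setminus \big(\Near(m) \cup \Far_j(m)\big).
\end{equation*}

The \emph{$j$-hint} of a piece encodes the sets $H_j(m)$ for all its positions, as follows.
Their characteristic vectors are concatenated into a string of $k^2\ell$ bits,
which is cut into blocks of length $J$.
For every one in a block, the hint contains the bit $1$
followed by the $\log_2 J$ bits of its position in the block;
the end of each block is marked by the bit $0$.
A hint has at most $M=k^2\ell(2+\log_2 J)$ bits,
and it can still be decoded after being padded with zeroes to length $M$.

\begin{lemma}\label{l:hints}
For every epoch, there is $j<J$,
for which the $j$-hints of the pieces in this epoch have total length at most $\eta n/b$.
\end{lemma}
\begin{proof}
If $q<p$, then $\lev_j(q)<\lev_j(p)$,
except possibly when $j$ is the most significant position in which $q$ and $p$ differ.

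Let $m$ be in a piece $p$, and let $(A,B) \in X^2(m) \setminus \Near(m)$.
Fix one partition $m=m'+m''$ with $A \in X(m')$ and $B \in X(m'')$.
Both parts lie in pieces preceding $p$.
By the above observation, $(A,B) \in \Far_j(m)$ for all but at most two values of $j$.
Therefore, $\sum_j |H_j(m)| \leqslant 2k^2$.

An epoch has $n/b$ positions, and so, for some $j$,
the sum of $|H_j(m)|$ over the epoch is at most $2k^2 n/(bJ)$.
Each of these elements takes $1+\log_2 J$ bits,
and there are $k^2 n/(bJ)$ end-of-block marks.
\end{proof}

The partitions that make up $\Near(m)$ are handled by a single processor.
The method is online convolution~\cite{FischerStockmeyer,OkhotinReitwiessner}.

\begin{lemma}\label{l:fill}
A multitape Turing machine can perform each of the following tasks in time $\Ot(\ell)$.
\begin{enumerate}
\item
	Compute $X$ on a piece $p \geqslant 1$, given $X$ on piece $0$,
	and given, for each $m$ in piece $p$, a set $F(m)$ with $X^2(m)=\Near(m) \cup F(m)$.
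\item
	Compute $X$ on piece $0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $X$ be known on two intervals of length at most $r \leqslant \ell$.
Then the contribution to $X^2$ of all partitions with one part in each interval
is found by $2k^2$ multiplications of integers of $\Ot(r)$ bits,
and hence in time $\Ot(r)$~\cite{SchoenhageStrassen}.

For the first task, process the piece recursively.
When an interval $I$ is entered, each $F(m)$, with $m \in I$,
must already include the contributions of all partitions
that have a part in piece $p$ to the left of $I$.
If $I=\{m\}$, then $F(m)=X^2(m)$, because $X(0)=\emptyset$, and so $X(m)=\Phi(F(m))$.
Otherwise, process the left half of $I$ first.
Next, add to the sets $F(m)$ in the right half
the contributions of the partitions with one part in the left half;
the other part is less than $|I|$, and thus lies in piece $0$.
Then process the right half.
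Each of the $\log_2 \ell$ levels of recursion takes time $\Ot(\ell)$.

For the second task, begin with $X$ on $[0,2)$, and double the length repeatedly.
To pass from $[0,r)$ to $[0,2r)$,
let $F$ be the contribution of the partitions with both parts less than $r$,
and apply the above algorithm to piece $1$, with $r$ in place of $\ell$.
\end{proof}

\subsection{The circuit}

The circuit is easier to describe as a \emph{hypercube program}.
There are $W$ processors, each knowing its own number, and each having $\Ot(\ell)$ bits of memory.
A program is a fixed sequence of \emph{rounds} of two kinds.
In a local round, all processors run the same multitape Turing machine
on their memories for $\Ot(\ell)$ steps.
In a communication round along a dimension $r<\omega=\log_2 W$,
every processor receives a designated part of the memory
of the processor whose number differs from its own in bit $r$.

A program of $T$ rounds translates to a vector circuit of width $W$,
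with $\Ot(T\ell)$ gates and with delay $\Ot(T)$.
One gate represents the same bit of memory in all processors,
and the numbers of the processors are supplied through $\omega$ input gates.
For a local round, the oblivious simulation of Pippenger and Fischer~\cite{PippengerFischer}
turns $t$ steps of a multitape machine into $O(t \log t)$ NAND gates.
These gates can be listed in time $\Ot(t)$,
by running the oblivious machine with names of gates written in its cells.
In a communication round, each transmitted bit
passes through $\omega-r$ shuffles, one exchange, and $r$ further shuffles.
The program below uses a fixed finite set of Turing machines,
which receive $\rho$, $J$, $i$ and the loop counters as data.
Hence, one algorithm prints its circuit, given $\rho$, $J$ and $i$, in time $\Ot(T\ell)$.

Two standard operations take $\Ot(1)$ rounds.
The first is a \emph{permutation} of records of $\Ot(\ell)$ bits, one per processor;
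it is done by sorting the records by destination with Batcher's bitonic network~\cite{Batcher}.
The second is a \emph{transposition},
in which every processor has a packet of $\Ot(\ell/W)$ bits for every processor.
For each dimension in turn, a processor hands over to its neighbour
the packets whose destinations differ from its own number in that bit.
It holds exactly $W$ packets after each step.

\begin{lemma}\label{l:square}
Let $Z(0), \ldots, Z(n-1) \subseteq [k]$, with each processor $p<P$ holding piece $p$ of $Z$.
Then, in $\Ot(1)$ rounds, each processor $p<P$ can obtain piece $p$ of $Z^2$.
\end{lemma}
\begin{proof}
This is one level of the algorithm of Sch\"onhage and Strassen~\cite{SchoenhageStrassen}.
Fix a pair $(A,B)$.
Let $x_p$ be the sum of $(2n)^m$ over all $m \in [0,\ell)$ with $A \in Z(p\ell+m)$,
define $y_p$ in the same way for $B$,
and let $x_p=y_p=0$ for $P \leqslant p<W$.
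Consider the numbers
\begin{equation*}
	z_p=\sum_{q+q'=p} x_q y_{q'}.
\end{equation*}
When this sum is expanded, each power of $2n$ occurs at most $P\ell=n$ times.
So there are no carries in base $2n$, and $z_p<2^\mu$, where $\mu=2\ell(i+1)$.
For $m \in [0,\ell)$, the pair $(A,B)$ is in $Z^2(p\ell+m)$
if and only if digit $m$ of $z_p$ or digit $\ell+m$ of $z_{p-1}$ is non-zero (with $z_{-1}=0$).

Since $W=2P$, the sequence $(z_p)$ is the cyclic convolution of $(x_p)$ and $(y_p)$,
and it suffices to compute it modulo $2^\mu+1$.
In this ring, $W$ is invertible, and $\zeta=2^{2\mu/W}$ satisfies $\zeta^{W/2}=-1$.
The convolution is therefore computed by three fast Fourier transforms of length $W$
with the root $\zeta$, and one pointwise multiplication.
A transform consists of a permutation and $\omega$ butterfly stages.
Each stage is one communication round, followed by local arithmetic on $\Ot(\ell)$ bits.
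One more permutation delivers $z_{p-1}$ to processor $p$.
\end{proof}

Hints must enter and leave the circuit at the rate of $W$ bits per vector.
For this reason, a hint padded to length $M$ is stored in $M/W$ gates,
with bit number $rW+t$ in component $t$ of the $r$-th gate.
A hint of length $s$ thus occupies only the first $\lceil s/W \rceil$ of these gates,
and the rest are zero.

\begin{lemma}\label{l:circuit}
Given $\rho$, $J$ and $i$, one can construct, in time $\Ot(n/b)$,
a vector circuit of width $W$, with $\Ot(n/b)$ gates and with delay $\Ot(P)$,
which operates as follows.

It has $\Ot(1)$ control inputs, which specify the numbers of the processors,
an epoch $e$, and, for each earlier epoch $e'$, a number $j_{e'}<J$.
It also has $M/W$ inputs for each piece.
Assume that, for every piece in every epoch $e'<e$, these inputs hold its $j_{e'}$-hint.
Then the circuit outputs the $j$-hints of all pieces in epoch $e$, for all $j<J$.
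In $\Ot(1)$ further gates, it outputs the lengths of these hints,
and tells whether $1 \in X(p\ell)$ for each piece $p$ in the epochs up to $e$.
\end{lemma}
\begin{proof}
Component $p$ of the control inputs gives processor $p$ the numbers $p$ and $e$,
as well as $j_{e'}$, if piece $p$ belongs to an epoch $e'<e$.
The processors maintain a sequence $Z$,
which equals $X$ on the \emph{completed} pieces, and is empty elsewhere.
In particular, $Z^2(m) \subseteq X^2(m)$ at all times.
Initially, no pieces are completed.
A processor completes its piece by Lemma~\ref{l:fill}, using the sets $F(m)$ specified below;
for piece $0$, these sets are not needed.

\begin{enumerate}
\item
	By a transposition, each processor collects the hint for its piece, and decodes it.
	Every processor computes its own copy of $X$ on piece $0$.
\item
	For $v=0, \ldots, b^J-1$, do the following.
	Compute $Z^2$.
	Each piece $p$ that lies in an epoch $e'<e$ and has $\lev_{j_{e'}}(p)=v$
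	is completed, using $F(m)=Z^2(m) \cup H_{j_{e'}}(m)$.
\item
	For $v=0, \ldots, b^J-1$, compute $Z^2$,
	and complete the piece $e b^J+v$, using $F(m)=Z^2(m)$.
\item
	For each $j<J$ and $v<b^J$,
	square the restriction of $Z$ to the pieces of $j$-level less than $v$.
	This gives $\Far_j$ on the pieces of $j$-level $v$ in epoch $e$.
	Squaring the entire $Z$ gives $X^2$ on this epoch.
\item
	Each processor in epoch $e$ computes $\Near$ from its own piece and piece $0$,
	and then determines its $J$ hints and their lengths.
	By $J$ transpositions, the hints are brought to the output format.
	The lengths, and the bit telling whether $1 \in X(p\ell)$, remain in component $p$.
\end{enumerate}

It has to be checked that $X^2(m)=\Near(m) \cup F(m)$ whenever a piece is completed.
The inclusion $F(m) \subseteq X^2(m)$ always holds.
In step~2, let $p$ be in epoch $e'$, let $j=j_{e'}$ and $v=\lev_j(p)$,
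and consider any piece $q$ with $\lev_j(q)<v$.
If $q$ is in epoch $e'$, it was completed at iteration $\lev_j(q)$.
Otherwise, it lies in an earlier epoch, all its levels are less than $e' b^{J-1} \leqslant v$,
and it has been completed as well.
Hence $\Far_j(m) \subseteq Z^2(m)$,
and the desired equality follows from the definition of $H_j(m)$.
In step~3, all pieces before the current one are completed,
and so $Z^2(m)$ accounts for every partition not taken by $\Near(m)$.

The sequence of rounds does not depend on the inputs.
It includes $(J+2)b^J+1$ squarings, and thus has $\Ot(b^J)$ rounds by Lemma~\ref{l:square}.
Since $b^J\ell=n/b$, the stated bounds follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:speedup}]
The procedure constructs the circuit from Lemma~\ref{l:circuit}.
If $i$ is too small for the assumptions on the parameters,
or if there are not enough names of length $2i$, it gives up without writing anything.
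Otherwise, it writes the description of the circuit and frame $0$.
The input gates are named consecutively,
and so are the output gates (made distinct from all others by double negation),
so that any required name is computed in time $\Ot(1)$.

Then, for $e=0, \ldots, b-1$, the procedure does the following.
It sets the control inputs, waits, and reads the lengths of the hints for epoch $e$.
It chooses the number $j_e$ that minimizes their total length.
It reads the $j_e$-hints of all pieces in this epoch onto a work tape,
using $\lceil s/W \rceil$ reads for a hint of length $s$.
Afterwards, it copies them to the corresponding input gates.
The other input gates of these pieces have never been set, and are zero, as they should be.

By induction on $e$, the assumption of Lemma~\ref{l:circuit} holds at every iteration.
At the last iteration, the procedure also reads whether $1 \in X(p\ell)$ for $p=P/2$,
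and this is the answer.
The first assertion of the theorem holds by Lemma~\ref{l:oracle}.

It remains to count the steps.
Writing the circuit takes $\Ot(n/b)=o(n)$ steps.
Setting the control inputs, waiting, reading the lengths and choosing $j_e$
take $\Ot(P^2)$ steps per epoch, and thus $\Ot(P^3)=\Ot(n^{3/4})$ steps in total.
By Lemma~\ref{l:hints}, the chosen hints contain at most $\eta n$ bits altogether,
and so at most $\eta n/W+P$ vectors are copied.
Reading, storing and setting one vector takes at most $cW$ steps, for an absolute constant $c$,
with $\Ot(1)$ further steps spent on names and counters.
The cost of copying is therefore at most
\begin{equation*}
	(\eta n/W+P)\big(cW+\Ot(1)\big)=c\eta n+o(n).
	\qedhere
\end{equation*}
\end{proof}

\section{A language that requires contexts}\label{s:separation}

\begin{theorem}\label{t:separation}
There is a language $L \subseteq \set{a^{2^i}}{i \geqslant 0}$
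that is defined by a grammar with left contexts,
and is not defined by any Boolean grammar.
\end{theorem}
\begin{proof}
Fix a sequence of pairs $(\rho_i, J_i)$, computable in time polynomial in $i$,
in which every pair of a recurrence and a power of two $J \geqslant 2$ occurs infinitely often.

Consider the following query machine over the input alphabet $\{a\}$, with the oracles $K_0, K_1$.
On two separate stacks, it runs the usual doubling clock,
which signals the steps whose numbers are powers of two.
The computation is divided into stages, beginning with a sufficiently large fixed stage number.
Stage $i$ consists of the steps from $n/4+1$ to $n/2$, where $n=2^i$.

At the beginning of stage $i$, the machine discards its old work space in one step,
by pushing fresh bottom markers onto the work stacks.
It updates the stage number, which is kept on a separate tape, in $O(i)$ steps.
Then it computes $(\rho_i, J_i)$, and runs the procedure from Theorem~\ref{t:speedup}
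on $\rho_i$, $J_i$ and $i$.
At step $n/2$, the machine enters an accepting state
if and only if the procedure has finished with the answer $1 \notin X(n/2)$.
Any unfinished work is abandoned.
At all other steps, the state is not accepting.

The text appended in a stage $i'$ is either empty or begins with $\sy{\$}$,
and has at most $2i'$ consecutive symbols from $\{\sy{a},\sy{b}\}$.
So, even if some stages are interrupted,
every stage begins with a query tape permitted by Theorem~\ref{t:speedup}.
Each query thus has exactly one answer: the machine is proper and never gets stuck.
By Theorem~\ref{t:machines}, the language $L$ that it accepts is in $\Left$.

Suppose that $L$ has a Boolean grammar.
Then $L=\set{a^m}{1 \in X(m)}$ for some recurrence $\rho$.
Choose $J$ so large that $c\eta<1/8$.
For every sufficiently large $i$ with $(\rho_i,J_i)=(\rho,J)$,
the work of stage $i$ takes at most $n/8+o(n)$ steps,
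and is finished within the $n/4$ steps available.
Then $a^{n/2} \in L$ if and only if $1 \notin X(n/2)$, which is a contradiction.
\end{proof}

\begin{corollary}
The conjunctive languages form a proper subfamily
of the languages defined by grammars with left contexts, over every non-empty alphabet.
\end{corollary}

The hardest language turns the diagonal witness into a concrete one.

\begin{corollary}
The language $L_0$ of Mrykhin and Okhotin~\cite{Hardest} has no Boolean grammar,
and hence no conjunctive grammar.
\end{corollary}
\begin{proof}
By Theorem~\ref{t:hardest}, the language $L$ from Theorem~\ref{t:separation} equals $h^{-1}(L_0)$.
By Theorem~\ref{t:boolean}, a Boolean grammar for $L_0$ would yield one for $L$.
\end{proof}

\section{Conditional non-closure under concatenation, star and reversal}\label{s:nonclosure}

Conjunctive languages are trivially closed under concatenation, star and reversal.
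For grammars with contexts, the rule $S \to S_1 S_2$ does not define the concatenation,
because the context operators used by $S_2$ also see the first factor.
The next theorem indicates that no other construction works either.
It assumes the \emph{Exponential Time Hypothesis} of Impagliazzo and Paturi~\cite{ETH}:
for some $\delta>0$, satisfiability of formulas in 3-CNF with $v$ variables
cannot be decided in time $O(2^{\delta v})$.

\begin{theorem}\label{t:nonclosure}
If the Exponential Time Hypothesis holds,
then $\Left$ is closed under none of the operations of concatenation, star and reversal.
\end{theorem}
\begin{proof}
Let $K \subseteq \Sigma^*$ be in $\Left$, and let $\diamond \notin \Sigma$.
Then $K{\diamond} \in \Left$, and
\begin{equation*}
	\Sigma^* \cdot K{\diamond}
	=(\Sigma \cup K{\diamond})^* \cap \Sigma^*{\diamond}
	=\big((K{\diamond})^R \, \Sigma^*\big)^R.
\end{equation*}
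By the elementary closure properties in Section~\ref{s:grammars},
closure under any one of the three operations implies that
\begin{equation}\label{e:suffix}
	\Sigma^* K{\diamond} \in \Left \quad \text{for all } K \subseteq \Sigma^* \text{ in } \Left.
\end{equation}
Assume \eqref{e:suffix}.
An \emph{instance} is a string $x=[\varphi;1^r]$ over a fixed alphabet $\Sigma$,
where $r \geqslant 1$, and $\varphi$ is a formula in 3-CNF,
possibly with constants, written without square brackets and semicolons.
It is claimed that, for every $d \geqslant 0$,
there are a language $U_d \in \Left$, all strings in which begin with a left square bracket,
and a constant $c_d$, with the following property:
if $\varphi$ has at most $dr$ variables,
and $z \in \Sigma^*$ is any string of length at least $2^r|x|^{c_d}$,
then $xz \in U_d$ if and only if $\varphi$ is satisfiable.

Each $U_d$ is accepted by a query machine,
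which checks the first symbol, copies $x$ to a work tape,
and ignores the contents of the remaining input.
For $d=0$, it evaluates $\varphi$ without any queries,
and remains in accepting states from then on if $\varphi$ is true.

The machine for $U_{d+1}$ has the oracle $\Sigma^* U_d{\diamond}$ for the answer $1$,
and the empty oracle for the answer $0$; it is therefore proper.
It substitutes constants for the first $r$ variables of $\varphi$
(or for all variables, if there are fewer) in all possible ways.
It writes the resulting instances $x_1, x_2, \ldots$ on the query tape;
there are at most $2^r$ of them,
and each has at most $dr$ variables and length at most $|x|$.
Then it appends $2^r|x|^{c_d}$ zeroes and the symbol $\diamond$, and makes one query.
On the answer $1$, it remains in accepting states from then on; otherwise, it is stuck.
A substring in $U_d$ that extends up to $\diamond$ has to begin where some $x_j$ begins,
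and each $x_j$ is followed by sufficiently many symbols.
So the answer $1$ is given exactly when one of these instances is satisfiable,
that is, when $\varphi$ is.
All this takes at most $2^r|x|^{c_{d+1}}$ steps, for a suitable $c_{d+1}$.
By \eqref{e:suffix} and Theorem~\ref{t:machines}, $U_{d+1} \in \Left$, which proves the claim.

Given a formula with $v$ variables, let $r=\lceil v/d \rceil$,
and test the padded instance for membership in $U_d$.
By Theorem~\ref{t:cubic}, this takes time $2^{3v/d} v^{O(1)}$.
Since $d$ is arbitrary, the hypothesis is contradicted.
\end{proof}

Grammars with right contexts define exactly the reversals of the languages in $\Left$,
and grammars with two-sided contexts~\cite{TwoSided} include both one-sided kinds.
If one of the two one-sided families contained the other,
then $\Left$ would be closed under reversal.

\begin{corollary}
If the Exponential Time Hypothesis holds,
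then grammars with left contexts and grammars with right contexts are incomparable in power,
and both are strictly weaker than grammars with two-sided contexts.
\end{corollary}

\section{Conclusion}

In the chain formed by conjunctive grammars,
grammars with one-sided contexts and grammars with two-sided contexts,
the first inclusion has been proved proper unconditionally,
and the second one only under a complexity-theoretic assumption.
Removing that assumption seems to call for another method.
The proof of Theorem~\ref{t:separation} relies on a Boolean grammar
having only $O(n)$ distinct propositions on the string $a^n$,
whereas a grammar with contexts has $\Theta(n^2)$ of them.

It is also natural to ask whether a non-conjunctive language
can be defined by a \emph{linear} grammar with left contexts~\cite{ContextsLinear}.
The grammar in Lemma~\ref{l:oracle} uses unrestricted concatenation
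to follow the wires of a circuit, and so the present construction does not settle this case.

\begin{thebibliography}{99}

\bibitem{Contexts} M. Barash, A. Okhotin,
	``An extension of context-free grammars with one-sided context specifications'',
	\emph{Information and Computation}, 237 (2014), 268--293.

\bibitem{TwoSided} M. Barash, A. Okhotin,
	``Two-sided context specifications in formal grammars'',
	\emph{Theoretical Computer Science}, 591 (2015), 134--153.

\bibitem{ContextsLinear} M. Barash, A. Okhotin,
	``Linear grammars with one-sided contexts and their automaton representation'',
	\emph{RAIRO Informatique Th\'eorique et Applications}, 49:2 (2015), 153--178.

\bibitem{Batcher} K. E. Batcher,
	``Sorting networks and their applications'',
	\emph{AFIPS Spring Joint Computer Conference}, 1968, 307--314.

\bibitem{BookGreibach} R. V. Book, S. A. Greibach,
	``Quasi-realtime languages'',
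	\emph{Mathematical Systems Theory}, 4 (1970), 97--111.

\bibitem{EGS} P. Erd\H{o}s, R. L. Graham, E. Szemer\'edi,
	``On sparse graphs with dense long paths'',
	\emph{Computers and Mathematics with Applications}, 1 (1975), 365--369.

\bibitem{FischerStockmeyer} M. J. Fischer, L. J. Stockmeyer,
	``Fast on-line integer multiplication'',
	\emph{Journal of Computer and System Sciences}, 9:3 (1974), 317--331.

\bibitem{ETH} R. Impagliazzo, R. Paturi,
	``On the complexity of $k$-SAT'',
	\emph{Journal of Computer and System Sciences}, 62:2 (2001), 367--375.

\bibitem{Jez} A. Je\.z,
	``Conjunctive grammars generate non-regular unary languages'',
	\emph{International Journal of Foundations of Computer Science}, 19:3 (2008), 597--615.

\bibitem{JezOkhotin} A. Je\.z, A. Okhotin,
	``Complexity of equations over sets of natural numbers'',
	\emph{Theory of Computing Systems}, 48:2 (2011), 319--342.

\bibitem{LehtinenOkhotin} T. Lehtinen, A. Okhotin,
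	``Boolean grammars and GSM mappings'',
	\emph{International Journal of Foundations of Computer Science}, 21:5 (2010), 799--815.

\bibitem{Hardest} M. Mrykhin, A. Okhotin,
	``The hardest language for grammars with context operators'',
	arXiv:2012.03596 (2020).

\bibitem{Conjunctive} A. Okhotin,
	``Conjunctive grammars'',
	\emph{Journal of Automata, Languages and Combinatorics}, 6:4 (2001), 519--535.

\bibitem{Boolean} A. Okhotin,
	``Boolean grammars'',
	\emph{Information and Computation}, 194:1 (2004), 19--48.

\bibitem{CircuitValue} A. Okhotin,
	``Representing a P-complete problem by small trellis automata'',
	arXiv:0906.3208 (2009).

\bibitem{Survey} A. Okhotin,
	``Conjunctive and Boolean grammars: the true general case of the context-free grammars'',
	\emph{Computer Science Review}, 9 (2013), 27--59.

\bibitem{OkhotinReitwiessner} A. Okhotin, C. Reitwie{\ss}ner,
	``Parsing Boolean grammars over a one-letter alphabet using online convolution'',
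	\emph{Theoretical Computer Science}, 457 (2012), 149--157.

\bibitem{PippengerFischer} N. Pippenger, M. J. Fischer,
	``Relations among complexity measures'',
	\emph{Journal of the ACM}, 26:2 (1979), 361--381.

\bibitem{SchoenhageStrassen} A. Sch\"onhage, V. Strassen,
	``Schnelle Multiplikation gro{\ss}er Zahlen'',
	\emph{Computing}, 7 (1971), 281--292.

\bibitem{Stone} H. S. Stone,
	``Parallel processing with the perfect shuffle'',
	\emph{IEEE Transactions on Computers}, C-20:2 (1971), 153--161.

\bibitem{Valiant} L. G. Valiant,
	``Graph-theoretic arguments in low-level complexity'',
	\emph{Mathematical Foundations of Computer Science} (MFCS 1977), LNCS 53, 162--176.

\end{thebibliography}
\end{document}
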